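\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Nd}{\mathcal N_\delta}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

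\title[Existence of $s$-minimal functions and curvature of the domain]{Existence of functions of least fractional seminorm\\ and the curvature of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucur, Dipierro, Lombardini and Valdinoci characterised the minimisers of the $W^{s,1}$-seminorm through their level sets. They also constructed minimisers when the exterior datum has an integrable tail in a large neighbourhood of the domain.

We prove that a bounded Lipschitz domain admits a minimiser for \emph{every} measurable datum if and only if its fractional mean curvature is bounded from above. In this case, which includes all $C^{1,\alpha}$ domains with $\alpha>s$, every measurable function with minimal level sets is a minimiser and is bounded in the domain. For an arbitrary Lipschitz domain, we characterise by a Carleson condition the $A_\infty$ weights for which all integrable data admit a minimiser, and we find the optimal power weight for $C^{1,\alpha}$ domains with $\alpha<s$. The main tool is a local Yin-Yang theorem for nonlocal minimal surfaces.
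\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{quote}
{\em ``The great square has no corners.''} Tao Te Ching, Chapter 41.
\end{quote}

\section{Introduction}

Functions of least gradient can be built by stacking area minimising sets, see~\cite{SWZ}. In the fractional setting, the corresponding objects are the minimisers of the $W^{s,1}$-seminorm and the nonlocal minimal surfaces of~\cite{CRS}. The link between them was established by Bucur, Dipierro, Lombardini and Valdinoci in~\cite{BDLV}, where it was used to solve the Dirichlet problem under an integrability condition on the exterior datum.

This paper asks how much of that condition is needed. The answer depends on the fractional mean curvature of the domain. Our results are of four kinds:
\begin{enumerate}
\item {\em Unconditional results:} the existence theorem and the level set theorem of~\cite{BDLV} hold for all measurable functions exactly when this curvature is bounded from above;
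\item {\em Solvability criteria:} in any Lipschitz domain, we give a sufficient condition on the datum, and a necessary and sufficient condition for solvability in weighted $L^1$ spaces;
\item {\em Sharp exponents:} we compute the best power weight for $C^{1,\alpha}$ domains;
\item {\em Local Yin-Yang results:} we identify, at each point of the domain, the scale on which the datum has to be full (or void) to force the same behaviour on the minimal set.
\end{enumerate}

\subsection{The Dirichlet problem with measurable data}

Throughout, $s\in(0,1)$ and $\Omega\subset\Rn$ is a bounded open set with Lipschitz boundary. All sets and functions are measurable, and the data are real valued. We write
\[
\Co X:=\Rn\setminus X,\qquad d(x):=\dist(x,\partial\Omega),\qquad \Omega_\delta:=\{x\;|\;\dist(x,\Omega)<\delta\},
\]
and
\[
L(X,Y):=\int_X\int_Y\frac{dx\,dy}{|x-y|^{n+s}},\qquad P(X):=L(X,\Co X).
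\]
A set $E$ is \emph{$s$-minimal} in $\Omega$ if it minimises
\[
\Per_s(E,\Omega):=L(E\cap\Omega,\Co E)+L(E\setminus\Omega,\Omega\setminus E)
\]
among the sets that agree with it outside $\Omega$. Let $\W^s(\Omega)$ be the space of functions $u\colon\Rn\to\R$ with $u|_\Omega\in W^{s,1}(\Omega)$. As in~\cite{BDLV}, a function $u\in\W^s(\Omega)$ is \emph{$s$-minimal} if
\[
\iint_{\R^{2n}\setminus(\Co\Omega)^2}\big(|u(x)-u(y)|-|v(x)-v(y)|\big)\frac{dx\,dy}{|x-y|^{n+s}}\le0
\]
for all $v\in\W^s(\Omega)$ with $v=u$ in $\Co\Omega$. This integral converges whatever the values of $u$ in $\Co\Omega$, because of the fractional Hardy inequality (see~\cite{Dyda} and~\cite[Section~1.1]{BDLV})
\begin{equation}\label{hardy}
\int|u|\,d\mu\le C\|u\|_{W^{s,1}(\Omega)},\qquad\mbox{where}\quad \mu(X):=\int_{X\cap\Omega}\frac{dx}{d(x)^s}.
\end{equation}

\begin{definition}
A datum $\varphi\colon\Co\Omega\to\R$ is \emph{solvable} if some $s$-minimal function equals $\varphi$ in $\Co\Omega$. A \emph{level set solution} with datum $\varphi$ is a function $u\colon\Rn\to\R$, equal to $\varphi$ in $\Co\Omega$, such that $\{u>t\}$ is $s$-minimal in $\Omega$ for almost every $t\in\R$.
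\end{definition}

Using $\{u\ge t\}$ gives the same notion, since $\{u=t\}$ is null for all but countably many $t$.

By~\cite[Theorem~1.3]{BDLV}, a function \emph{in $\W^s(\Omega)$} is $s$-minimal if and only if it is a level set solution. By~\cite[Theorem~1.5]{BDLV}, the datum $\varphi$ is solvable if, for a suitable large constant $\Theta$,
\begin{equation}\label{tail}
\int_\Omega\int_{\Omega_{\Theta\diam(\Omega)}\setminus\Omega}\frac{|\varphi(y)|}{|x-y|^{n+s}}\,dy\,dx<+\infty.
\end{equation}
Later work has treated the approximation by $(s,p)$-harmonic functions and interior bounds~\cite{BDLMV}, continuity for continuous data~\cite{BDLV2}, and interior regularity for other functionals of linear growth~\cite{DGKS}. To our knowledge, \eqref{tail} is still the weakest known condition for solvability, even in a ball, and no unsolvable datum has been exhibited.

To state our first result, we set
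\[
H^\eps[X](x):=\int_{\Co B_\eps(x)}\frac{1-2\chi_X(y)}{|x-y|^{n+s}}\,dy,\qquad H[X](x):=\lim_{\eps\searrow0}H^\eps[X](x).
\]
The limit exists in $(-\infty,+\infty]$ wherever $X$ has an exterior tangent ball. We say that \emph{the $s$-mean curvature of $\Omega$ is bounded from above} if there is $\Lambda\in\R$ such that $H[\Omega]\le\Lambda$ at all points of $\partial\Omega$ with an exterior tangent ball.

\begin{theorem}\label{T1}
The following are equivalent:
\begin{itemize}
\item[(i)] the $s$-mean curvature of $\Omega$ is bounded from above;
\item[(ii)] every measurable $\varphi\colon\Co\Omega\to\R$ is solvable;
\item[(iii)] every level set solution is bounded in $\Omega$, belongs to $\W^s(\Omega)$ and is $s$-minimal;
\item[(iv)] there is $\eta>0$ such that $|E\cap\Omega|=0$ for every $s$-minimal set $E$ with $L(\Omega,E\setminus\Omega)\le\eta$.
\end{itemize}
\end{theorem}

Condition (i) holds if $\partial\Omega$ is $C^{1,\alpha}$ with $\alpha>s$. It also holds under a uniform interior ball condition, which allows reentrant corners. In such domains both~\eqref{tail} and the assumption $u\in\W^s(\Omega)$ can be dropped, and minimisers are bounded even if the datum is nowhere locally integrable.

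The range $\alpha>s$ is optimal for $n\ge2$. Indeed, a convex domain that coincides with $\{x_n>|x'|^{1+s}\}$ near the origin has $H[\Omega](0)=+\infty$.

\subsection{Solvability in general Lipschitz domains}

When (i) fails, we need to measure where and by how much it fails. For $r>0$, let $D_r$ minimise
\begin{equation}\label{Dr}
P(X)-r^{-s}|X|\qquad\mbox{among all }X\subset\Omega.
\end{equation}
The \emph{radius of curvature} of $\Omega$ at $x\in\Omega$ is
\[
\rho(x):=\sup\{r\in\mathbb Q\cap(0,+\infty)\;|\;x\in D_r\},
\]
where $\sup\emptyset:=0$. Thus $\rho^{-s}$ is a fractional version of the variational mean curvature of Barozzi, Gonzalez and Tamanini~\cite{BGT,Bar}; see~\cite{SS} for the classical notion in $C^{1,\alpha}$ domains. We will see that $d\le C\rho$, and that (i) amounts to $\essinf_\Omega\rho>0$.

Let $\theta\in(0,1)$ be the constant of Theorem~\ref{T5} below. For $\delta>0$ and $x\in\Omega$, define
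\[
\Nd\varphi(x):=\sup\Big\{t>0\;\Big|\;\big|\{|\varphi|>t\}\cap B_r(x)\big|>\theta|B_r|\mbox{ for some }r\mbox{ with }\rho(x)\le r\le\delta\Big\},
\]
the level sets of $\varphi$ being subsets of $\Co\Omega$. This is a maximal function of John--Str\"omberg type (see~\cite{Str}) that ignores the scales below $\rho(x)$. It vanishes where $\rho>\delta$.

We write $w(X):=\int_Xw$. A positive $w\in L^1_{\rm loc}(\Rn)$ is an $A_\infty$ weight if for each $\vartheta\in(0,1)$ there is $C$ such that
\begin{equation}\label{Ainf}
w(B)\le Cw(X)\qquad\mbox{for all balls $B$ and all $X\subset B$ with }|X|\ge\vartheta|B|.
\end{equation}
It is an $A_1$ weight if its average on any ball is at most $C$ times its essential infimum there.

\begin{theorem}\label{T2}
Let $\varphi\colon\Co\Omega\to\R$ and $\delta>0$.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{cond}
\int_\Omega\frac{\Nd\varphi(x)}{d(x)^s}\,dx<+\infty,
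\end{equation}
then $\varphi$ is solvable, and every level set solution with datum $\varphi$ is $s$-minimal.
\item[(b)] If $\varphi$ is the restriction of a positive power of an $A_1$ weight, then~\eqref{cond} is also necessary for solvability.
\item[(c)] If~\eqref{cond} fails, there is an unsolvable datum $\varphi^\sharp\ge0$ such that, for every $w\in A_\infty$,
\[
w(\{\varphi^\sharp>t\})\le C_w\,w\big(\{|\varphi|>t\}\cap\Omega_\delta\big)\qquad\mbox{for all }t>0.
\]
\end{itemize}
\end{theorem}

Part (b) covers $|y-x_0|^{-b}$ and $d^{-b}$ for every $b>0$. Part (c) shows that, for $p\in(0,\infty)$ and $w\in A_\infty$, all the data in $L^p(w)$ are solvable if and only if they all satisfy~\eqref{cond}. For $p=1$, the criterion takes the following form.

\begin{theorem}\label{T3}
For $w\in A_\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] every $\varphi$ with $\int_{\Omega_\delta\setminus\Omega}|\varphi|\,w<+\infty$ for some $\delta>0$ is solvable;
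\item[(ii)] there is $C>0$ such that, for all $x\in\Rn$ and $r>0$,
\begin{equation}\label{carl}
\mu\big(B_r(x)\cap\{\rho\le r\}\big)\le C\,w(B_r(x)).
\end{equation}
\end{itemize}
\end{theorem}

The weight $d^\gamma$ is in $A_\infty$ for all $\gamma>-1$, and $w=d^{-s}$ satisfies~\eqref{carl} trivially. Since $\int_\Omega|x-y|^{-n-s}dx$ is comparable to $d(y)^{-s}$ in $\Omega_\delta\setminus\Omega$, this special case recovers~\cite[Theorem~1.5]{BDLV}, with $\Theta\diam(\Omega)$ replaced by an arbitrarily small $\delta$. The exponent $-s$ cannot be raised in a cube, see Proposition~\ref{cube}. It can be raised as soon as the normal is H\"older continuous.

\begin{theorem}\label{T4}
Let $n\ge2$, $\alpha\in(0,s)$ and
\[
\gamma_\alpha:=\frac{s(1-s)(1+\alpha)}{s-\alpha}-1.
\]
If $\partial\Omega$ is $C^{1,\alpha}$, then every $\varphi$ with $\int_{\Omega_\delta\setminus\Omega}|\varphi|\,d^{\gamma_\alpha}<+\infty$ for some $\delta>0$ is solvable. There is a $C^{1,\alpha}$ domain in which this is false for every exponent larger than $\gamma_\alpha$.
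\end{theorem}

As $\alpha$ runs from $0$ to $s$, the exponent $\gamma_\alpha$ runs from $-s$ to $+\infty$, so Theorem~\ref{T4} joins condition~\eqref{tail} to Theorem~\ref{T1}. For instance, all $L^1$ data are solvable in all $C^{1,\alpha}$ domains exactly when $\alpha\ge s^2/(1+s-s^2)$.

\subsection{A local Yin-Yang theorem}

The Yin-Yang theorem~\cite[Theorem~1.7]{BDLV} says that an $s$-minimal set containing $\Omega_{\Theta\diam(\Omega)}\setminus\Omega$ also contains $\Omega$. All the results above come from the following refinement.

\begin{theorem}\label{T5}
There are $M>1$ and $\theta\in(0,1)$, depending only on $n$, $s$ and $\Omega$, such that the following holds for every set $E$ that is $s$-minimal in $\Omega$, with $F:=E\setminus\Omega$.
\begin{itemize}
\item[(a)] For almost every $x\in\Omega$, if $B_{M\rho(x)}(x)\setminus\Omega\subset F$ up to a null set, then $x\in E$.
\item[(b)] Given $\delta>0$, there is $\eta=\eta(n,s,\Omega,\delta)>0$ with this property. If $L(\Omega,F)\le\eta$, then for almost every $x\in E\cap\Omega$ there is $r$ such that
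\[
\rho(x)\le r\le\delta\qquad\mbox{and}\qquad|F\cap B_r(x)|>\theta|B_r|.
\]
\end{itemize}
\end{theorem}

The same statements hold for $\Co E$, which is also $s$-minimal.

Part (b) is a stickiness result. Its closest predecessor is~\cite[Theorem~1.1]{DSV}, where Dipierro, Savin and Valdinoci show that a thin half-ring around a ball produces an empty minimiser; see also~\cite{BLV} for small $s$. As in~\cite{DSV}, we first confine the set near $\partial\Omega$ by density estimates and then use a touching argument. Here, however, the barriers are the sets $D_r$, which are not explicit, and the comparison must be made inside a single small ball. This is the purpose of Proposition~\ref{comp}.

\subsection{An open problem}

Theorems~\ref{T1} and~\ref{T3} are exact characterisations. For a \emph{single} arbitrary datum, on the other hand, we do not claim that~\eqref{cond} is necessary. Proposition~\ref{sector} shows that an exact criterion cannot be invariant under bi-Lipschitz changes of variables that fix $\Omega$, so it would have to involve sharp geometric constants. It would be interesting to find these constants, even for data supported in a sector at the corner of a square.

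\subsection{Organisation of the paper}

Section~\ref{S2} collects the basic properties of level set solutions and of $\rho$. The comparison principle is proved in Section~\ref{S3} and applied in Section~\ref{S4} to obtain Theorem~\ref{T5}. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Section~\ref{S5}, and Theorem~\ref{T4} in Section~\ref{S6}. The appendix treats the cube.

\section{Level set solutions and the radius of curvature}\label{S2}

Unless otherwise indicated, $c$ and $C$ are positive constants depending on $n$, $s$ and $\Omega$. Inclusions involving minimisers or level sets hold up to null sets. We set $K(z):=|z|^{-n-s}$ and $V_X(x):=\int_XK(x-y)\,dy$.

We use three standard properties of Lipschitz domains. For $x\in\Rn$ and $r,t>0$,
\begin{align}
\label{L1}|\{d<t\}\cap B_r(x)|&\le Ctr^{n-1},\\
\label{L2}|B_r(x)\setminus\Omega|&\ge cr^n\qquad\mbox{if }r\ge2d(x).
\end{align}
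Moreover, there are $r_0,m,\kappa\in(0,1)$ such that each $x_0\in\Rn$ admits a unit vector $e$ with
\begin{equation}\label{L3}
\begin{gathered}
x+h\in\Omega\quad\mbox{and}\quad d(x+h)\ge\kappa|h|\\
\mbox{whenever }\;x\in\overline\Omega\cap B_{r_0}(x_0),\quad0<|h|\le2r_0\quad\mbox{and}\quad h\cdot e\ge m|h|.
\end{gathered}
\end{equation}
By~\eqref{L1}, the integral of $d^{-s}$ over $\{d<t\}\cap B_r(x)$ is at most $Ct^{1-s}r^{n-1}$. Choosing $t=|X|r^{1-n}$ gives
\begin{equation}\label{small}
\int_Xd^{-s}\le Cr^{(n-1)s}|X|^{1-s}\qquad\mbox{for }X\subset B_r(x).
\end{equation}
Also, $V_{\Co\Omega}\le Cd^{-s}$ in $\Omega$ and $V_\Omega\le Cd^{-s}$ in $\Co\Omega$. In particular, $\mu(\Omega)$ and $P(\Omega)$ are finite.

We recall that $P(X\cup Y)+P(X\cap Y)\le P(X)+P(Y)$, and that bounded sets satisfy the sharp isoperimetric inequality (see~\cite{FS})
\begin{equation}\label{iso}
P(X)\ge P(B_1)\big(|X|/|B_1|\big)^{1-s/n}.
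\end{equation}

For $g\in L^1(\Omega)$ and $X\subset\Omega$, let
\[
J_g(X):=P(X)-\int_Xg.
\]
Minimisers exist, by the compact embedding of $W^{s,1}(\Omega)$ in $L^1(\Omega)$ and Fatou's Lemma. Comparing a minimiser $D$ with $D\setminus Z$ and with $D\cup Z$, we get
\begin{align}
\label{in}L(Z,\Co D)-L(Z,D\setminus Z)&\le\int_Zg&&\mbox{for }Z\subset D,\\
\label{out}L(Z,D)-L(Z,\Co D\setminus Z)&\le-\int_Zg&&\mbox{for }Z\subset\Omega\setminus D.
\end{align}
Given $E\subset\Rn$, write $A:=E\cap\Omega$, $F:=E\setminus\Omega$ and $G:=\Co\Omega\setminus E$. Then
\[
\Per_s(E,\Omega)=P(A)-2L(A,F)+L(\Omega,F).
\]
Using this identity also for $\Co E$, we find that
\begin{equation}\label{equiv}
E\mbox{ is $s$-minimal}\iff A\mbox{ minimises }J_{2V_F}\iff\Omega\setminus E\mbox{ minimises }J_{2V_G}.
\end{equation}
In this case, comparison with the empty set gives
\begin{equation}\label{basic}
P(A)\le2L(A,F)\le\min\big\{2L(\Omega,F),\,C\mu(A)\big\}.
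\end{equation}

The next lemma reduces solvability to an estimate on the size of level set solutions.

\begin{lemma}\label{level}
Every datum has a level set solution. A function is $s$-minimal if and only if it is a level set solution and belongs to $L^1(\mu)$.
\end{lemma}

\begin{proof}
We follow the construction in~\cite[Section~4]{BDLV}. Let $E_t$ be the largest $s$-minimal set with exterior datum $\{\varphi>t\}$, which exists by~\cite[Proposition~4.6]{BDLV}. If $t'<t$, the submodularity of $\Per_s$ shows that $E_t\cup E_{t'}$ is $s$-minimal, so that $E_t\subset E_{t'}$.

Set $u:=\varphi$ in $\Co\Omega$ and $u(x):=\sup\{t\in\mathbb Q\;|\;x\in E_t\}\in[-\infty,+\infty]$ for $x\in\Omega$, the value being $-\infty$ if there is no such $t$. Then $\{u>t\}\subset E_t\subset\{u\ge t\}$, and hence $\{u>t\}=E_t$ for all but countably many $t$. Since $P(\Omega)<+\infty$, dominated convergence gives
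\begin{equation}\label{vanish}
L(\Omega,\{|\varphi|>t\})\to0\qquad\mbox{as }t\to+\infty.
\end{equation}
By~\eqref{basic} and~\eqref{iso}, both $|E_t\cap\Omega|$ and $|\Omega\setminus E_{-t}|$ tend to zero. So $u$ is finite almost everywhere, and is a level set solution.

An $s$-minimal function is a level set solution by~\cite[Theorem~1.3]{BDLV}, and lies in $L^1(\mu)$ by~\eqref{hardy}. Conversely, let $u\in L^1(\mu)\subset L^1(\Omega)$ be a level set solution. The co-area formula and~\eqref{basic} yield
\[
[u]_{W^{s,1}(\Omega)}\le2\int_0^\infty\Big(P(\{u>t\}\cap\Omega)+P(\{u<-t\}\cap\Omega)\Big)\,dt\le C\int|u|\,d\mu.
\]
Thus $u\in\W^s(\Omega)$, and $u$ is $s$-minimal by~\cite[Theorem~1.3]{BDLV}.
\end{proof}

\begin{lemma}\label{radius}
Up to null sets, $\rho$ is bounded and independent of the choice of the minimisers in~\eqref{Dr}. Moreover, $d\le C\rho$ almost everywhere in $\Omega$ and, for every $r>0$,
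\begin{equation}\label{rho}
\{\rho>r\}\subset D_r\subset\{\rho\ge r\}\qquad\mbox{and}\qquad\Omega\setminus D_r\subset\{d\le Cr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r<t$. Compare $D_r$ with $D_r\cup D_t$ and $D_t$ with $D_r\cap D_t$, and add the two inequalities. Submodularity gives $(r^{-s}-t^{-s})|D_t\setminus D_r|\le0$. Hence $D_t\subset D_r$ for any choice of minimisers. This proves the independence claim and the first part of~\eqref{rho}. By~\eqref{iso}, we have $P(X)\ge c|X|$ for $X\subset\Omega$, so $D_r$ is null for large $r$.

Now let $B\subset\Omega$ be a ball of radius $t$. By~\eqref{iso}, $P(B\cap D_r)\ge P(B)|B\cap D_r|/|B|$. Therefore
\[
r^{-s}|B\setminus D_r|\le P(D_r\cup B)-P(D_r)\le P(B)-P(B\cap D_r)\le\frac{P(B_1)}{|B_1|}\,t^{-s}|B\setminus D_r|.
\]
So $B\subset D_r$ if $t>Cr$, and the remaining claims follow.
\end{proof}

\section{A local comparison principle}\label{S3}

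Let $\cl X$ be the closed set of the points $x$ such that $|X\cap B_r(x)|>0$ for all $r>0$. It contains almost every point of $X$. We call $x\in\cl X$ a \emph{contact point} of $X$ if it lies on the boundary of an open ball $B$ with $|B\cap X|=0$.

At such a point, let $\Pi$ be the half-space that is tangent to $B$ at $x$ and disjoint from $B$. Then
\begin{equation}\label{half}
H[X](x)=2V_{\Pi\setminus X}(x)-2V_{X\setminus\Pi}(x),
\end{equation}
and the last term is finite. We write ``$H[X]\le\lambda$ in $U$'' when this inequality holds at all the contact points of $X$ in $U$.

We begin with a quantitative form of the Euler--Lagrange inequality in~\cite[Theorem~5.1]{CRS}. The proof uses the calibration idea of Cabr\'e~\cite{Cab}.

\begin{lemma}\label{EL}
Let $\bar x\in\cl X\cap\partial B_R(a)$, with $|X\cap B_R(a)|=0$ and $P(X)<+\infty$. Suppose that, for some $\lambda\in\R$ and some neighbourhood $U$ of $\bar x$,
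\[
L(Z,\Co X)-L(Z,X\setminus Z)\le\lambda|Z|\qquad\mbox{for all }Z\subset X\cap U.
\]
Then $H^\eps[X](\bar x)\le\lambda+C\eps^{1-s}/R$ for all $\eps>0$, with $C=C(n,s)$.
\end{lemma}

\begin{proof}
We may assume that $X\subset\cl X$. Passing to the tangent ball of half the radius, we may also assume that $\overline{B_R(a)}\cap\cl X=\{\bar x\}$. The sets $Z:=X\cap B_{R+t}(a)$ have positive measure, satisfy $P(Z)<+\infty$, and shrink to $\bar x$ as $t\searrow0$. Take $t$ so small that $Z\subset U$ and $\diam Z<\eps$.

Let $\zeta(x,y):=\sign(|x-a|-|y-a|)$. For $x\in Z$ and $y\notin Z$ we have $1-2\chi_X(y)\ge\zeta(x,y)$, because $\zeta(x,y)=-1$ when $y\in X\setminus Z$. Hence
\[
\lambda|Z|\ge\int_ZH^\eps[X](x)\,dx+\int_Z\int_{B_\eps(x)\setminus Z}\zeta(x,y)K(x-y)\,dy\,dx.
\]
Since $\zeta$ is antisymmetric and $P(Z)<+\infty$, the last term equals
\[
\lim_{\sigma\searrow0}\int_Z\int_{B_\eps(x)\setminus B_\sigma(x)}\zeta(x,y)K(x-y)\,dy\,dx.
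\]
The function $\zeta(x,\cdot)$ changes sign across a sphere through $x$ of radius at least $R$. Its average on $\partial B_\tau(x)$ is therefore at least $-C\tau/R$, and the inner integral is at least $-C\eps^{1-s}/R$. We divide by $|Z|$ and let $t\searrow0$, using the continuity of $H^\eps[X]$.
\end{proof}

Let $D$ minimise $J_g$ and let $U$ be open. By Lemma~\ref{EL}, \eqref{in} and~\eqref{out},
\begin{align}
\label{E1}g\le\lambda\mbox{ a.e. in }D\cap U\quad&\Longrightarrow\quad H[D]\le\lambda\mbox{ in }U,\\
\label{E2}g\ge\lambda\mbox{ a.e. in }(\Omega\setminus D)\cap U\quad&\Longrightarrow\quad H[\Co D]\le-\lambda\mbox{ in }\Omega\cap U.
\end{align}
Note that~\eqref{E1} includes the contact points on $\partial\Omega$.

The next result compares two sets in a ball without assuming that they are ordered outside it. We double the variables, as is customary for viscosity solutions. The penalisation, and the use of a rotation to cancel its first order effect, are inspired by Caffarelli's sup-convolutions with variable radius~\cite{Caf}.

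\begin{proposition}\label{comp}
There are $\tau_0\in(0,1)$ and $C_0>0$ with the following property. Let $x_0\in\Rn$, $0<4r\le r_0$, $\lambda\ge0$ and $X,D\subset\Omega$. Assume that
\begin{itemize}
\item[(1)] $d\le\tau_0r$ almost everywhere in $(\Omega\setminus D)\cap B_{4r}(x_0)$;
\item[(2)] $H[X]\le\lambda$ in $B_{4r}(x_0)$;
\item[(3)] $H[\Co D]\le-2\lambda-C_0r^{-s}$ in $\Omega\cap B_{4r}(x_0)$.
\end{itemize}
Then $X\cap B_r(x_0)\subset D$, up to a null set.
\end{proposition}

\begin{proof}
Take $x_0=0$, let $e$ be as in~\eqref{L3}, and set $N:=\Co D$. Suppose that $Y:=X\cap N\cap B_r$ has positive measure.

\smallskip
\emph{Step 1: choice of two points.} Define
\[
\omega(h):=h\cdot e-m|h|,\qquad\psi(y):=\frac{\dist(y,B_r)^2}{r}.
\]
Let $(\bar x,\bar y)$ maximise $\omega(y-x)-\psi(y)$ over $x\in\cl X\cap\overline{B_{3r}}$ and $y\in\cl N\cap\overline{B_{3r}}$. The maximum is positive, since $\omega(te)>0$ and $|Y\cap(Y+te)|>0$ for small $t>0$.

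Hence $h:=\bar y-\bar x$ satisfies $h\cdot e>m|h|$. By~\eqref{L3}, $\bar y\in\Omega$ and $\kappa|h|\le d(\bar y)$. By (1), $d(\bar y)\le\tau_0r$. Consequently,
\[
\psi(\bar y)<\omega(h)\le|h|\le\tau_0r/\kappa.
\]
Set $p:=e-mh/|h|$ and $q:=\nabla\psi(\bar y)$. Then
\begin{equation}\label{q}
|p|\ge1-m\qquad\mbox{and}\qquad|q|^2=\frac{4\psi(\bar y)}r\le\frac{4|h|}r.
\end{equation}
We fix $\tau_0$ so small that these bounds force $\bar x,\bar y\in B_{2r}$ and $|q|\le(1-m)/4$.

\smallskip
\emph{Step 2: they are contact points.} For all $v\in\Rn$ and $\sigma\ge0$,
\[
\omega(h+v+\sigma e)\ge\omega(h)+p\cdot v-\frac{|v|^2}{2|h|}+(1-m)\sigma,\qquad
\psi(\bar y+v)\le\psi(\bar y)+q\cdot v+\frac{|v|^2}r.
\]
The maximality of $(\bar x,\bar y)$ thus gives
\begin{equation}\label{key}
\frac{1-m}2\,\sigma+(p-q)\cdot z-p\cdot\xi\le\frac{|z-\xi|^2}{2|h|}+\frac{|z+\sigma e|^2}r
\end{equation}
whenever $\sigma\ge0$, $\bar x+\xi\in\cl X\cap B_r(\bar x)$ and $\bar y+z+\sigma e\in\cl N\cap B_r(\bar y)$.

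With $\sigma=0$ and $z=0$, this shows that a small ball touches $X$ from outside at $\bar x$, in the direction $-p$. With $\sigma=0$ and $\xi=0$, it shows the same for $N$ at $\bar y$, in the direction $p-q\ne0$. So (2) applies at $\bar x$ and (3) applies at $\bar y$.

\smallskip
\emph{Step 3: the overlap is thin.} Let $a:=|p-q|/|p|\in[3/4,5/4]$. There is a linear map $T$, equal to $a$ times a rotation, such that
\[
p\cdot Tz=(p-q)\cdot z\qquad\mbox{and}\qquad|Tz-z|\le C|q||z|\qquad\mbox{for all }z.
\]
Indeed, take as the transpose of $T/a$ the rotation in the plane of $p$ and $q$ that sends $p/|p|$ to $(p-q)/|p-q|$, or the identity if $q$ is parallel to $p$. Consider
\[
O:=\{z\in B_{r/2}\;|\;\bar x+Tz\in\cl X\mbox{ and }\bar y+z\in\cl N\}.
\]
Suppose that $z$ and $z+\sigma e$ both lie in $O\cap B_t$, with $\sigma\ge0$. By~\eqref{key} with $\xi=Tz$, and by~\eqref{q},
\[
\frac{1-m}2\,\sigma\le\frac{C|q|^2t^2}{|h|}+\frac{t^2}r\le\frac{Ct^2}r.
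\]
So each line parallel to $e$ meets $O\cap B_t$ in a set of diameter at most $Ct^2/r$, and $|O\cap B_t|\le Ct^{n+1}/r$. Summing over dyadic annuli and using $s<1$, we obtain $\int_OK\le Cr^{-s}$.

\smallskip
\emph{Step 4: conclusion.} Since $T/a$ is a rotation, a change of variables gives
\begin{align*}
a^sH[X](\bar x)+H[N](\bar y)&=2\lim_{\eps\searrow0}\int_{\Co B_\eps}\big(1-\chi_X(\bar x+Tz)-\chi_N(\bar y+z)\big)K(z)\,dz\\
&\ge-2\int_OK-2\int_{\Co B_{r/2}}K\ge-Cr^{-s}.
\end{align*}
By Step 2 and $a^s\le2$, the left hand side is at most $-C_0r^{-s}$. This is a contradiction if $C_0>C$.
\end{proof}

\section{Local Yin-Yang results, and proof of Theorem~\ref{T5}}\label{S4}

In this section $E$ is $s$-minimal in $\Omega$, and $A$, $F$, $G$ are as in~\eqref{equiv}. We first adapt the density estimate of~\cite[Theorem~4.1]{CRS} to balls that may cross $\partial\Omega$.

\begin{lemma}\label{decay}
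There is $\eps_0\in(0,|B_1|)$ such that, for all $\eps\in(0,\eps_0]$, $x\in\Rn$ and $r>0$, the conditions
\[
|A\cap B_r(x)|\le\eps r^n\qquad\mbox{and}\qquad|F\cap B_r(x)|\le\eps^{1/(1-s)}r^n
\]
imply that $|A\cap B_{r/2}(x)|\le\eps(r/2)^n$.
\end{lemma}

\begin{proof}
Take $x=0$, $t\in(r/2,r)$ and $Z:=A\cap B_t$. By~\eqref{equiv}, \eqref{in} and~\eqref{small},
\begin{align*}
P(Z)&\le2L(Z,A\setminus Z)+2L(Z,F)\le2L(Z,\Co B_t)+2L(\Omega,F\cap B_r)\\
&\le C\int_{A\cap B_t}(t-|y|)^{-s}\,dy+C\eps r^{n-s}.
\end{align*}
Averaging in $t$ and using~\eqref{iso}, we get
\[
|A\cap B_{r/2}|^{1-s/n}\le Cr^{-s}|A\cap B_r|+C\eps r^{n-s}\le C\eps r^{n-s}.
\]
Hence $|A\cap B_{r/2}|\le C\eps^{n/(n-s)}r^n$, which is at most $\eps(r/2)^n$ if $\eps_0$ is small.
\end{proof}

Iterating the lemma in balls contained in $\Omega$, we see that
\begin{equation}\label{dens}
|A\cap B_t(y)|>\eps_0t^n\qquad\mbox{if $y\in\Omega$ is a density point of $A$ and }0<t\le d(y).
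\end{equation}

\begin{proof}[Proof of Theorem~\ref{T5}]
(a) We claim that there is $c_1>0$ such that, for $4r\le r_0$ and $x_0\in\Rn$,
\begin{equation}\label{full}
B_{8r}(x_0)\setminus\Omega\subset F\quad\Longrightarrow\quad B_r(x_0)\cap\{\rho<c_1r\}\subset E.
\end{equation}
Indeed, the assumption gives $2V_G\le Cr^{-s}=:\lambda$ in $B_{4r}(x_0)$. By~\eqref{equiv} and~\eqref{E1}, the set $X:=\Omega\setminus E$ satisfies hypothesis (2) of Proposition~\ref{comp}. If $c_1$ is small, $D:=D_{c_1r}$ satisfies (1) by~\eqref{rho} and (3) by~\eqref{E2}. So $X\cap B_r(x_0)\subset D_{c_1r}\subset\{\rho\ge c_1r\}$, which is~\eqref{full}.

Discard the null set $\{\rho=0\}$, and the exceptional null sets in~\eqref{full} for all rational $x_0$ and $r$. Let $x$ be a remaining point with $B_{M\rho(x)}(x)\setminus\Omega\subset F$.

If $\rho(x)\le c_1r_0/8$, choose a rational $r\in(\rho(x)/c_1,2\rho(x)/c_1)$ and a rational $x_0\in B_r(x)$. For $M\ge18/c_1$ we have $B_{8r}(x_0)\subset B_{M\rho(x)}(x)$, so $x\in E$ by~\eqref{full}. If $\rho(x)>c_1r_0/8$ and $M$ is large, then $B_{M\rho(x)}(x)\supset\Omega_{\Theta\diam(\Omega)}$. In that case $E$ contains almost all of $\Omega$, by~\cite[Theorem~1.7]{BDLV}.

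\smallskip
(b) We may assume that $\delta\le r_0$. We will choose $\tau\in(0,\tau_0]$ below, independently of $\delta$ and $E$. Set $\eps:=\eps_0(\tau/8)^n$, and take $\theta$ small in terms of $\tau$, in particular so that $\theta|B_1|\le\eps^{1/(1-s)}$.

By~\eqref{basic} and~\eqref{iso}, and since $V_\Omega\ge c$ in $\Omega_1$, we can choose $\eta$ so that $L(\Omega,F)\le\eta$ implies
\begin{equation}\label{start}
|A|\le\eps\delta^n\qquad\mbox{and}\qquad|F\cap\Omega_\delta|\le\theta|B_{\delta/4}|.
\end{equation}
Almost every $x\in A$ is a density point of $A$ and of all the sets $\{\rho>t\}$ with $t<\rho(x)$ rational. Fix such an $x$, and let $\delta_j:=2^{-j}\delta$ for $j\ge0$.

If $|F\cap B_{\delta_j}(x)|\le\theta|B_{\delta_j}|$ for all $j$, then~\eqref{start} and Lemma~\ref{decay} give $|A\cap B_{\delta_j}(x)|\le\eps\delta_j^n$ for all $j$. This is impossible at a density point. So there is a first index $k$ such that $r:=\delta_k$ satisfies
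\[
|F\cap B_r(x)|>\theta|B_r|.
\]
It remains to prove that $\rho(x)\le r$.

By~\eqref{start}, $k\ge3$. The minimality of $k$ and Lemma~\ref{decay} give
\begin{equation}\label{stop}
|A\cap B_{8r}(x)|\le\eps(8r)^n=\eps_0(\tau r)^n\qquad\mbox{and}\qquad|F\cap B_{8r}(x)|\le\theta|B_{8r}|.
\end{equation}
Let $y\in A\cap B_{4r}(x)$ be a density point of $A$. By~\eqref{dens} and~\eqref{stop}, $d(y)<\tau r$. Then~\eqref{L2} gives $|B_{2\tau r}(y)\setminus\Omega|\ge c(\tau r)^n$. If $\theta$ is small compared with $\tau^n$, at least half of this measure belongs to $G$, again by~\eqref{stop}. Hence
\[
2V_G(y)\ge c_2(\tau r)^{-s},
\]
with $c_2>0$ independent of $\tau$. We fix $\tau$ so that $c_2\tau^{-s}\ge2+C_0$.

By~\eqref{equiv}, \eqref{E1} and~\eqref{E2}, Proposition~\ref{comp} now applies with $x_0:=x$, $X:=D_r$, $D:=\Omega\setminus E$ and $\lambda:=r^{-s}$. It shows that $A\cap D_r\cap B_r(x)$ is null. By~\eqref{rho}, $\rho\le r$ almost everywhere in $A\cap B_r(x)$, and the choice of $x$ gives $\rho(x)\le r$.
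\end{proof}

\section{Existence theory, and proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T3}}\label{S5}

We first turn Theorem~\ref{T5} into pointwise bounds. Enlarging $M$, we assume that $M\rho\ge2d$ almost everywhere in $\Omega$.

\begin{proposition}\label{point}
Let $u$ be a level set solution with datum $\varphi$. For almost every $x\in\Omega$,
\begin{equation}\label{lower}
\essinf_{B_{M\rho(x)}(x)\setminus\Omega}\varphi\le u(x)\le\esssup_{B_{M\rho(x)}(x)\setminus\Omega}\varphi.
\end{equation}
Moreover, for each $\delta>0$ there is $t_0<+\infty$, depending on $\varphi$ and $\delta$, such that
\begin{equation}\label{upper}
|u|\le\max\{t_0,\Nd\varphi\}\qquad\mbox{almost everywhere in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Fix a countable dense set of levels $t$ for which $\{u>t\}$ and $\{-u>t\}$ are $s$-minimal. Theorem~\ref{T5}(a), applied to these sets, gives~\eqref{lower}.

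By~\eqref{vanish}, there is $t_0>0$ with $L(\Omega,\{|\varphi|>t_0\})\le\eta$. For each of our levels $t>t_0$, Theorem~\ref{T5}(b) shows that $\Nd\varphi\ge t$ almost everywhere in $\{|u|>t\}\cap\Omega$. This proves~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We show that each statement is equivalent to
\begin{equation}\label{pos}
\essinf_\Omega\rho>0.
\end{equation}
Assume (i). Apply Proposition~\ref{comp} with $X:=\Omega$, $\lambda:=\max\{\Lambda,0\}$, $r:=r_0/4$ and $D:=D_t$. For small $t$, its hypotheses hold at every $x_0$, by~\eqref{rho} and~\eqref{E2}. Thus $D_t=\Omega$, and~\eqref{pos} follows. Conversely, \eqref{pos} gives $D_t=\Omega$ for small $t$, and then (i) follows from~\eqref{E1}.

Next, \eqref{pos} implies (iv), by Theorem~\ref{T5}(b) with $\delta<\essinf_\Omega\rho$.

If (iv) holds and $u$ is a level set solution, then~\eqref{vanish} shows that $\{|u|>t\}\cap\Omega$ is null for large $t$. So $u\in L^\infty(\Omega)\subset L^1(\mu)$, and Lemma~\ref{level} gives (iii). The same lemma shows that (iii) implies (ii).

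Finally, suppose that~\eqref{pos} fails, so that $a_k:=\mu(\{\rho<1/k\})>0$ for all $k\ge1$. Since $d\le C\rho$, there is $C_1$ such that $B_{M\rho(x)}(x)\subset\{d<C_1/k\}$ for almost every $x\in\{\rho<1/k\}$. Let
\[
\varphi:=\sum_{k\ge1}\frac k{a_k}\,\chi_{\{0<d<C_1/k\}}\qquad\mbox{in }\Co\Omega,
\]
which is a finite sum at each point. By~\eqref{lower}, any level set solution satisfies $u\ge k/a_k$ in $\{\rho<1/k\}$. Hence $\int|u|\,d\mu\ge k$ for all $k$. By Lemma~\ref{level}, $\varphi$ is not solvable, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (a) follows from~\eqref{upper} and Lemma~\ref{level}, since $\mu$ is finite.

For the other parts, fix $t>0$ and let $\mathcal B_t$ be the family of balls $B=B_r(x)$ such that
\[
x\in\Omega,\qquad r\le\delta\qquad\mbox{and}\qquad|\{|\varphi|>t\}\cap B|>\theta|B|.
\]
We write $kB$ for the ball concentric with $B$ and of $k$ times its radius. By definition,
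\begin{equation}\label{balls}
\Nd\varphi(x)>t\quad\Longrightarrow\quad B_r(x)\in\mathcal B_t\mbox{ for some }r\ge\rho(x).
\end{equation}

(b) Let $\varphi=v^p$ in $\Co\Omega$, with $v\in A_1$ and $p>0$. If $B\in\mathcal B_t$, the average of $v$ on $MB$ is at least $\theta M^{-n}t^{1/p}$. So $\varphi\ge ct$ almost everywhere in $MB\setminus\Omega$, with $c$ depending also on $v$ and $p$. By~\eqref{balls} and~\eqref{lower}, every level set solution satisfies $u\ge c\,\Nd\varphi$ in $\Omega$. Lemma~\ref{level} gives the claim.

(c) For $y\in\Co\Omega$, set
\[
\varphi^\sharp(y):=\sup\{t>0\;|\;y\in MB\mbox{ for some }B\in\mathcal B_t\}.
\]
By the Vitali covering lemma, $\{\varphi^\sharp>t\}$ is covered by balls $5MB_j$, where the $B_j\in\mathcal B_t$ are pairwise disjoint. By~\eqref{Ainf},
\[
w(\{\varphi^\sharp>t\})\le\sum_jw(5MB_j)\le C_w\sum_jw\big(\{|\varphi|>t\}\cap B_j\big)\le C_w\,w\big(\{|\varphi|>t\}\cap\Omega_\delta\big).
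\]
The case $w=1$ shows that $\varphi^\sharp$ is finite almost everywhere. By~\eqref{balls} and~\eqref{lower}, every level set solution with datum $\varphi^\sharp$ is at least $\Nd\varphi$ in $\Omega$. If~\eqref{cond} fails, no such solution belongs to $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here the constants also depend on $w$. Assume (ii) and let $t>0$. To each $x$ with $\Nd\varphi(x)>t$ we attach a ball as in~\eqref{balls}. The Vitali covering lemma gives a disjoint subfamily $B_j$, with radii $t_j$, such that each of these balls lies in some $5B_j$. Its centre $x$ then satisfies $\rho(x)\le5t_j$. By~\eqref{carl} and~\eqref{Ainf},
\[
\mu(\{\Nd\varphi>t\})\le\sum_j\mu\big(5B_j\cap\{\rho\le5t_j\}\big)\le C\sum_jw(5B_j)\le Cw\big(\{|\varphi|>t\}\cap\Omega_\delta\big).
\]
Integrating in $t$, we obtain $\int\Nd\varphi\,d\mu\le C\int_{\Omega_\delta\setminus\Omega}|\varphi|\,w$. So (i) follows from Theorem~\ref{T2}(a).

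If (ii) fails, there are balls $B_k$, with radii $t_k$, such that the sets $S_k:=B_k\cap\{\rho\le t_k\}$ satisfy $\mu(S_k)\ge4^kw(B_k)$. Let
\[
\varphi:=\sum_{k\ge1}\frac{2^{-k}}{w(B_k)}\,\chi_{(M+1)B_k}\qquad\mbox{in }\Co\Omega.
\]
By~\eqref{Ainf}, $\int_{\Co\Omega}\varphi\,w<+\infty$. By~\eqref{lower}, any level set solution satisfies $u\ge2^{-k}/w(B_k)$ in $S_k$. Thus $\int|u|\,d\mu\ge2^k$ for all $k$, and $\varphi$ is not solvable.
\end{proof}

\section{Domains of class $C^{1,\alpha}$, and proof of Theorem~\ref{T4}}\label{S6}

We first note that, in any bounded Lipschitz domain and for $\gamma>-1$,
\begin{equation}\label{power}
d^\gamma\in A_\infty\qquad\mbox{and}\qquad\int_{B_r(x)}d^\gamma\;\mbox{ is comparable to }\;r^n(r+d(x))^\gamma.
\end{equation}
On balls with $d(x)\ge2r$, both~\eqref{Ainf} and this estimate are clear. On the other balls we have $d\le3r$, and~\eqref{L1} gives $\int_{B_r(x)}d^\gamma\le Cr^{n+\gamma}$. Also by~\eqref{L1}, a subset of measure at least $\vartheta|B_r|$ has half of its measure in $\{d\ge c\vartheta r\}$, which gives the matching lower bound.

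From now on $n\ge2$, $\alpha\in(0,s)$, and constants may depend on $\alpha$. We set
\[
\beta:=\frac{s(1+\alpha)}{s-\alpha},\qquad\mbox{so that}\qquad n-1+\beta(1-s)=n+\gamma_\alpha.
\]

\begin{lemma}\label{holder}
If $\partial\Omega$ is $C^{1,\alpha}$, then $d\le C\rho^\beta$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Fix $r_1\le r_0/4$ such that, for each $x_0\in\partial\Omega$ and in suitable coordinates, $\Omega$ coincides in $B_{8r_1}(x_0)$ with $\{x_n>f(x')\}$, where $\|\nabla f\|_{C^{0,\alpha}(\R^{n-1})}\le C$.

Let $\ell>0$ be small. Mollifying $f$ at scale $\ell$ with an even kernel and adding a constant, we obtain $f_\ell$ such that $f\le f_\ell\le f+C\ell^{1+\alpha}$ and
\[
|f_\ell(x'+z')-f_\ell(x')-\nabla f_\ell(x')\cdot z'|\le C\min\{\ell^{\alpha-1}|z'|^2,|z'|^{1+\alpha}\}.
\]
By~\eqref{half}, the set $X:=\{x_n>f_\ell(x')\}\cap B_{8r_1}(x_0)\subset\Omega$ satisfies, in $B_{4r_1}(x_0)$,
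\[
H[X]\le C\int_0^\infty\frac{\min\{\ell^{\alpha-1}\tau^2,\tau^{1+\alpha}\}}{\tau^{2+s}}\,d\tau+Cr_1^{-s}\le C\ell^{\alpha-s}.
\]
Let $t:=c\,\ell^{(s-\alpha)/s}$, with $c$ small. By~\eqref{rho} and~\eqref{E2}, Proposition~\ref{comp} applies with $r:=r_1$ and $D:=D_t$, and gives $X\cap B_{r_1}(x_0)\subset D_t$.

By~\eqref{rho}, finitely many of the balls $B_{r_1}(x_0)$ cover $\Omega\setminus D_t$. Therefore
\[
\{\rho<t\}\subset\Omega\setminus D_t\subset\{d\le C\ell^{1+\alpha}\}\subset\{d\le Ct^\beta\}
\]
for all small $t$. As $d$ is bounded in $\Omega$, the lemma follows.
\end{proof}

The next example shows that this bound can be attained on a fixed proportion of the boundary layer, in a sequence of shrinking balls.

\begin{lemma}\label{example}
There are a bounded $C^{1,\alpha}$ domain $\Omega$, a constant $c>0$, and balls $B_k$ meeting $\partial\Omega$, with radii $t_k\to0$, such that $\mu(B_k\cap\{\rho\le t_k\})\ge c\,t_k^{n+\gamma_\alpha}$.
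\end{lemma}

\begin{proof}
For $k\ge3$, let
\[
r_k:=4^{-k},\qquad\ell_k:=r_k^{s/(s-\alpha)},\qquad h_k:=\ell_k^{1+\alpha}=r_k^\beta,\qquad a_k:=10r_ke_1\in\R^{n-1}.
\]
Note that $\ell_k/r_k\to0$ and $h_k/\ell_k\to0$. Take a smooth $\zeta\colon\R^{n-1}\to[0,1]$, supported in $\{|x'|<3\}$ and equal to $1$ in $\{|x'|\le2\}$, and define
\[
f(x'):=\sum_{k\ge3}h_k\,\zeta\Big(\frac{x'-a_k}{r_k}\Big)\sin^2\Big(\frac{x_1}{\ell_k}\Big).
\]
The terms have disjoint supports. The $k$-th one has gradient bounded by $C\ell_k^\alpha$ and Hessian bounded by $C\ell_k^{\alpha-1}$. Hence $f\in C^{1,\alpha}$. Let $\Omega\subset\{x_n>0\}$ be a bounded $C^{1,\alpha}$ domain that coincides with $\{x_n>f(x')\}$ in the unit ball.

Fix a large $k$ and drop it from the notation. For a small $\eps\in(0,1)$, independent of $k$, let
\[
S:=\{x\;|\;|x'-a|<r,\ f(x')<x_n<\eps h\}.
\]
We claim that there is $C_1\ge2$, independent of $k$, such that
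\begin{equation}\label{claim}
\rho\le C_1r\qquad\mbox{almost everywhere in }S.
\end{equation}

Suppose that $x\in S\cap\cl D_t$ for some $t>0$. Slide a ball of radius $R:=\ell^2/(\eps h)$ upwards along the vertical line through $x$, starting far below $\Omega$, until it first touches $\cl D_t$, at a point $\bar x$. The top of the ball is then not above $x$. Hence
\[
0\le\bar x_n\le\eps h\qquad\mbox{and}\qquad|\bar x'-x'|^2\le2R\eps h=2\ell^2.
\]
By Lemma~\ref{EL} and~\eqref{in},
\begin{equation}\label{ex1}
H^\ell[D_t](\bar x)\le t^{-s}+C\eps h\ell^{-1-s}.
\end{equation}

To bound the left hand side from below, consider
\[
W:=\{y\;|\;2\ell<y_i-\bar x_i<(2+\pi)\ell\mbox{ for all }i<n,\ \ 0<y_n<f(y')\}.
\]
For large $k$, the cutoff equals $1$ on the base of $W$, so $|W|=h(\pi\ell)^{n-1}/2$. The points of $W$ are at distance between $\ell$ and $C\ell$ from $\bar x$, and $D_t\subset\{y_n>0\}\setminus W$. Comparing with the half-space $\{y_n>\bar x_n\}$, we get
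\begin{equation}\label{ex2}
H^\ell[D_t](\bar x)\ge2V_W(\bar x)-2\int_{\{0<y_n<\bar x_n\}\setminus B_\ell(\bar x)}K(\bar x-y)\,dy\ge(c-C\eps)h\ell^{-1-s}.
\end{equation}
We have $h\ell^{-1-s}=r^{-s}$. So, for $\eps$ small, \eqref{ex1} and~\eqref{ex2} give $t\le Cr$. In view of~\eqref{rho}, this proves~\eqref{claim}.

For large $k$, the inequality $\sin^2(x_1/\ell)<\eps/2$ holds on a fixed proportion of $\{|x'-a|<r\}$. Thus $|S|\ge cr^{n-1}h$. Since $d\le h$ in $S$,
\[
\mu(S)\ge cr^{n-1}h^{1-s}=cr^{n+\gamma_\alpha}.
\]
We conclude by taking, for large $k$, the ball $B_k$ with centre $(a_k,0)$ and radius $t_k:=C_1r_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{holder} and~\eqref{L1},
\[
\mu\big(B_r(x)\cap\{\rho\le r\}\big)\le\int_{B_r(x)\cap\{d\le Cr^\beta\}}d^{-s}\le Cr^{n-1+\beta(1-s)}=Cr^{n+\gamma_\alpha}.
\]
Since $d\le C\rho$, the left hand side vanishes unless $d(x)\le Cr$. By~\eqref{power}, the weight $d^{\gamma_\alpha}$ therefore satisfies~\eqref{carl}. In the domain of Lemma~\ref{example}, \eqref{power} shows that~\eqref{carl} fails for $d^\gamma$ whenever $\gamma>\gamma_\alpha$. Both claims now follow from Theorem~\ref{T3}.
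\end{proof}

\appendix
\section{Additional remarks on convex corners}

We end with explicit unsolvable data.

\begin{proposition}\label{cube}
Let $n\ge2$ and $\Omega=(0,1)^n$. Then $\rho(x)\le C|x|$ almost everywhere. For $b>0$, the datum $|y|^{-b}$ is solvable if and only if $b<n-s$. For $\gamma>-1$, the weight $d^\gamma$ satisfies~\eqref{carl} if and only if $\gamma\le-s$.
\end{proposition}

\begin{proof}
Let $0\ne x\in\cl D_t$, and let $\bar x$ minimise $y_1+\dots+y_n$ over $\cl D_t$. Then $|\bar x|\le\sqrt n\,|x|$, and $D_t$ lies in the half-space $\Pi:=\{\sum_iy_i\ge\sum_i\bar x_i\}$. The set $\Pi\setminus\Omega$ contains the ball of radius $|x|$ centred at $|x|(-2e_1+10ne_2)$. By~\eqref{E1} and~\eqref{half},
\[
t^{-s}\ge H[D_t](\bar x)\ge2V_{\Pi\setminus\Omega}(\bar x)\ge c|x|^{-s}.
\]
This proves that $\rho(x)\le C|x|$.

It follows that $\mu(B_r\cap\{\rho\le r\})\ge cr^{n-s}$ for small $r$, so~\eqref{carl} fails for $\gamma>-s$, by~\eqref{power}. It holds for $\gamma\le-s$, because $d^{-s}\le Cd^\gamma$ in $\Omega$.

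If $b<n-s$, then $|y|^{-b}d^{-s}$ is locally integrable, by~\eqref{small} on dyadic annuli, and Theorem~\ref{T3} applies. If $b\ge n-s$, then~\eqref{lower} gives $u(x)\ge c|x|^{-b}$ for every level set solution, so $u\notin L^1(\mu)$.
\end{proof}

\begin{proposition}\label{sector}
Let $\Omega=(0,1)^2$. For $\sigma\in(0,3\pi/2)$, let $\Gamma_\sigma$ be the open sector with vertex $0$, opening $\sigma$ and bisector in the direction $(-1,-1)$. The datum $\varphi_\sigma(y):=|y|^{s-2}\chi_{\Gamma_\sigma}(y)$ is solvable for small $\sigma$, and is not solvable for $\sigma$ close to $3\pi/2$.
\end{proposition}

Any two of these data differ by a piecewise linear change of the polar angle. This is a bi-Lipschitz map of the plane, which can be taken to be the identity on $\overline\Omega$.

\begin{proof}
Let $\sigma\le\pi/2$. If a ball $B_r(x)$ with $x\in\Omega$ meets $\Gamma_\sigma$, then $r\ge|x|$, and so $|\Gamma_\sigma\cap B_r(x)|\le2\sigma r^2$. Hence $\Nd\varphi_\sigma=0$ for small $\sigma$, and Theorem~\ref{T2}(a) applies.

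Now let $F:=B_1\setminus\Omega$. By Theorem~\ref{T5}(a) and Proposition~\ref{cube}, every $s$-minimal set with datum $F$ contains the part of $\Omega$ near the origin. By~\eqref{equiv}, the empty set does not minimise $J_{2V_F}$. So there is $Z\subset\Omega$ with $P(Z)<2L(Z,F)$. By monotone convergence,
\[
a:=2L(Z,\Gamma_\sigma\cap B_1)-P(Z)>0
\]
for $\sigma$ close to $3\pi/2$.

For $t>1$ we have $\{\varphi_\sigma>t\}=\Gamma_\sigma\cap B_\lambda$, where $\lambda^{2-s}=1/t$. Let $u$ be a level set solution and $A_t:=\{u>t\}\cap\Omega$. Comparing $A_t$ with $\lambda Z\subset\Omega$ in~\eqref{equiv}, we find that, for almost every $t>1$,
\[
C\mu(A_t)\ge2L(A_t,\Gamma_\sigma\cap B_\lambda)-P(A_t)\ge a\lambda^{2-s}=\frac at.
\]
Hence $u\notin L^1(\mu)$, and $\varphi_\sigma$ is not solvable.
\end{proof}

\end{document}
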